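# The liquid phase of a short-range $p$-spin glass beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the short-range $p$-spin glass with $M$ Ising spins per site, for any $p\ge3$ and in any dimension. For large but finite $M$ we prove that correlations decay, uniformly in the volume, at all temperatures exceeding the static mean field temperature $T_c$ by a small negative power of $M$. In this region the spin-glass susceptibility is $1+o(1)$ and the free energy is infinitely differentiable. We compute its first non-vanishing correction. Rare frozen regions are fully included and cause no divergence. We also prove that for $M\to\infty$ the point-to-set length lies between two constant multiples of $(T-T_c)^{-1}$.

## I. Introduction

The long range $p$-spin model with $p\ge3$ has a dynamical temperature $T_d$ and a lower static temperature $T_c$. Between them its Gibbs measure is spread over exponentially many states. The mosaic picture [2] predicts that in finite dimensions this regime becomes a single liquid phase, with a static length that grows as $T\downarrow T_c$.

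Campellone, Parisi and Ranieri [1] approached the problem through a lattice model with $M$ spins per site. They found by the replica method that the $O(1/M)$ correction to the free energy vanishes above $T_c$ and that the equilibrium Gaussian propagators stay finite. Simulations at small $M$ suggested a divergent susceptibility [3], which they attributed to rare regions that freeze early. Perturbation theory cannot see such regions. The behaviour of models of this family is still debated [4].

The closest rigorous results concern Kac spin glasses [5–7]. Franz and Toninelli [7] showed, for even $p$ and under a positivity condition, that the free energy and the local overlap law tend to their mean field values. As they stress, this does not decide whether there is long range order at finite interaction range. For the Edwards–Anderson model in high dimension there is a recent local overlap law [8], and the susceptibility is known to be bounded up to about $0.741$ times the mean field inverse temperature [9]. The exponent $1$ of the mosaic length was obtained by Franz and Montanari [10] from a replica calculation. We know of no proof of this exponent for a $p$-spin lattice model, nor of a proof of clustering at finite range that reaches the static threshold.

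Here we obtain both. Let
$$0<\kappa<\min\Big\{\frac1{d+2},\frac{p-2}{2d}\Big\}.\tag{1}$$
For large $M$ and $T\ge T_c+M^{-\kappa}$, free boundary conditions produce a single pure state whose correlations almost surely decay exponentially (Theorem 1). The susceptibility and the free energy are computed in Theorem 2, and the mosaic length in Theorem 3. Theorem 4 shows that the free energy formula fails below $T_c$.

The proof compares the model with a planted model on the Nishimori line [11]. The use of this line to describe the glassy liquid is due to Krzakala and Zdeborová [12]. The two models are not close in a large volume at fixed $M$, so we compare them block by block. The argument draws on threshold saturation in coding theory [13], on finite-size conditions for cluster expansions [14], and on expansions in the Griffiths phase [15]. Besides standard tools, the only result we import is a variational formula of Chen, Mourrat and Xia [16]. It is needed for the lower bound in Theorem 3 and for Theorem 4.

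Section II treats the long range model and Section III defines the lattice model. Section IV bounds the overlap in a cavity, and Section V controls the rare regions. The theorems are stated and proved in Section VI.

## II. The long range $p$-spin model

### A. The planted measure

Consider finitely many Ising spins and a family of subsets $b$ of them, called bonds, with strengths $s_b\ge0$. Write $\sigma_S=\prod_{i\in S}\sigma_i$ and let $\mathrm{Av}$ be the uniform average over spins. Set
$$L_b=e^{y_b\sigma_b-s_b/2},\qquad L_D=\prod_{b\in D}L_b,\qquad Z=\mathrm{Av}\prod_bL_b .$$
The Gibbs average is $\langle\cdot\rangle$, and a subscript $\setminus D$ means that the bonds in $D$ are deleted.

Under the *quenched* law $P$, the $y_b$ are independent $N(0,s_b)$ variables. Under the *planted* law $P^*$, a configuration $\sigma^*$ is uniform and $y_b=s_b\sigma^*_b+\sqrt{s_b}\,g_b$, with independent standard Gaussians $g_b$. Then $Z$ is the planted density of $y$ with respect to $P$, and the Gibbs measure is the law of $\sigma^*$ given $y$. To *pin* a spin is to fix $\sigma_i=\sigma_i^*$ and omit it from $\mathrm{Av}$. By gauge symmetry we may take $\sigma^*\equiv1$.

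Put $F=E^*\ln Z\ge0$ and $u(S)=E^*\langle\sigma_S\rangle^2$. We use three standard consequences of Bayes' rule and Gaussian integration by parts [11].

**(N1)** Under $E^*\langle\cdot\rangle$, the pair $(\sigma,\sigma^*)$ has the law of two replicas $(\sigma,\sigma')$. Each $u(S)$ is nondecreasing in the strengths and in the pinned set.

**(N2)** $\partial_{s_b}E\ln Z=-\frac12E\langle\sigma_b\rangle^2$ and $\partial_{s_b}F=\frac12u(b)$. For one-spin bonds, $\partial_{s_{\{j\}}}u(\{i\})=E^*\langle\sigma_i;\sigma_j\rangle^2$.

**(N3)** The ratio $R_D=Z/Z_{\setminus D}=\langle L_D\rangle_{\setminus D}$ is the likelihood ratio of $y_D$ given the other couplings. In particular $ER_D=1$ and $P^*(R_D\le t)\le t$.

Sums over bonds are expressed through the elementary symmetric polynomials $e_k$ of a vector $\xi\in\{\pm1\}^M$. If $\xi$ has mean $q$, the recursion $(k+1)e_{k+1}=Mq\,e_k-(M-k+1)e_{k-1}$ gives, for $k\le p$,
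$$e_k=\frac{(Mq)^k}{k!}+O(M^{k-1}),\qquad |e_k|\le C\big(M|q|+\sqrt M\big)^k.\tag{2}$$

### B. The critical temperature

Put $\lambda=\beta^2/2$. The long range model on $M$ spins has all $p$-subsets as bonds, each of strength $\lambda M/\binom Mp$. With $z$ a standard Gaussian, define
$$\psi(h)=E\ln\cosh(h+\sqrt h\,z)-\frac h2,\qquad \psi^*(q)=\sup_{h\ge0}\Big(\frac{hq}2-\psi(h)\Big),\qquad \lambda_c=\inf_{0<q\le1}\frac{2\psi^*(q)}{q^p}.$$
By (N2), $\psi$ is convex and $\psi(h)\le h^2/4$. Thus $\psi^*(q)\ge q^2/4$. Also $\psi^*$ is continuous on $[0,1]$, with $\psi^*(1)=\ln2$. Hence $\lambda_c\le2\ln2$, and the infimum has a smallest minimizer $q_*>0$.

The conditions at the minimizer are the one-step replica symmetry breaking equations with $q_0=0$ and $m=1$. So $T_c=(2\lambda_c)^{-1/2}$ is the usual static temperature [17].

Convex duality gives $\psi(h)\le\frac12\max_{q\ge0}(hq-\lambda_cq^p)$, that is,
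$$\psi(\lambda_cpm^{p-1})\le\tfrac12\lambda_c(p-1)m^p\qquad(m\ge0).\tag{3}$$

**Lemma 1.** *At $\lambda=\lambda_c$ the long range model has $F\le C\sqrt{M\ln M}$.*

*Proof.* We follow [18], with a case distinction that covers odd $p$. Take $\sigma^*\equiv1$ and split $Z=\sum_mZ_m$ according to the magnetization. Each $\ln Z_m$ is $C\sqrt M$-Lipschitz in $g$. By Gaussian concentration it suffices to prove $E^*\ln Z_m\le C$.

Jensen's inequality and (2) give $E^*\ln Z_m\le M(\lambda m^p-m^2/2)+C$. Since $\lambda_c<3/2$, this settles the cases $|m|\le1/3$ and $m^p\le0$. For even $p$ we have $Z_{-m}=Z_m$, so only $m>1/3$ remains.

Let $h=\lambda pm^{p-1}$. Interpolate, at fixed magnetization, between $\sum_b(\sqrt{s_b}g_b\sigma_b-s_b/2)$ and $\sum_i(\sqrt h z_i\sigma_i-h/2)$. The derivative of the mean log partition function towards the first of these is $\frac M2E\langle hq-\lambda q^p\rangle+O(1)$.

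Two configurations of magnetization $m$ have overlap $q\ge2m-1>-m$. On this range $hq-\lambda q^p\le\lambda(p-1)m^p$. At the decoupled end we bound the constraint by $\exp h(\sum_i\sigma_i-Mm)$. Restoring the planted term $\lambda Mm^p+O(1)$, we get
$$E^*\ln Z_m\le M\big[\lambda m^p+\psi(h)-hm+\tfrac12\lambda(p-1)m^p\big]+C .$$
The bracket is nonpositive by (3). ∎

## III. The short-range model

Each site of $\mathbb Z^d$ carries $M$ spins. A bond is a set of $p$ distinct spins lying in one site or in two adjacent sites. The number of bonds per site is
$$n_M=\binom Mp+d\Big[\binom{2M}p-2\binom Mp\Big]=\frac{aM^p}{p!}\big(1+O(1/M)\big),\qquad a=2^pd-2d+1 .$$
In a finite set $\Lambda$, with free boundary conditions,
$$H=-\sum_{b\subset\Lambda}J_b\sigma_b .$$
The $J_b$ are independent centred Gaussians of variance $M/2n_M$. This is the model of [1], normalized so that the variance per site is exactly $M/2$. Thus $y_b=\beta J_b$ has strength $s=\lambda M/n_M$. We write $f_M$ for the quenched free energy per spin in infinite volume.

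Given two replicas, let $\xi_i=\sigma_i\sigma_i'$ and let $q_x$ be the mean of $\xi$ at site $x$. By (2),
$$\sum_{b\subset\Lambda}s\,\xi_b=\lambda M\Big[\sum_x(1-c_x)q_x^p-\frac1a\sum_{\langle xy\rangle\subset\Lambda}\mathcal K(q_x,q_y)\Big]+O(|\Lambda|),\tag{4}$$
where
$$\mathcal K(q,q')=2^{p-1}(q^p+q'^p)-(q+q')^p .$$
Here $c_x\in[0,1)$ is $(2^{p-1}-1)/a$ times the number of neighbours of $x$ outside $\Lambda$. The function $\mathcal K$ is nonnegative for $q,q'\ge0$.

Fix $\kappa$ as in (1) and $0<\alpha<(p-2)/2-\kappa d$. Except in Theorem 4 we assume that $M$ is large and that
$$\tau:=\lambda_c-\lambda\ge M^{-\kappa}.$$
Since the range (1) is open, it makes no difference whether this condition is put on $\tau$ or on $T-T_c$. Constants $c,C>0$ never depend on $M$, $\tau$ or the volume.

A *system* is any choice of strengths $0\le s_b\le s$ with finitely many nonzero. All estimates are uniform over systems.

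## IV. Fluctuations of the overlap in a cavity

We first carry Lemma 1 over to the lattice.

**Lemma 2.** *At $\lambda=\lambda_c$ the model in $\Lambda$ has $F\le CM^{2/3}|\Lambda|$.*

*Proof.* Give every spin a one-spin bond of strength $h\le h_0=M^{-1/3}$. This changes $F$ by at most $h_0M|\Lambda|/2$. Now interpolate the other strengths linearly, from the lattice model to independent long range models on the sites. By (N2) and (4), the derivative of $F$ is
$$\frac{\lambda M}2E^*\Big\langle\sum_xc_xq_x^p+\frac1a\sum\mathcal K(q_x,q_y)\Big\rangle+O(|\Lambda|).$$

The function $\mathcal K$ is homogeneous, nonnegative on the positive quadrant, and positive at $(1,0)$ and $(0,1)$. Hence $\mathcal K(q,q')\ge-C(q_-^p+q_-'^{\,p})$, where $q_-$ is the negative part. Since $\langle q_x\rangle\ge0$, the derivative is at least
$$-CM\sum_xE^*\big\langle(q_x-\langle q_x\rangle)^2\big\rangle-C|\Lambda| .$$
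Moreover
$$E^*\big\langle(q_x-\langle q_x\rangle)^2\big\rangle=\frac1{M^2}\sum_{i,j\in x}E^*\big[\langle\sigma_i\sigma_j\rangle^2-\langle\sigma_i\rangle^2\langle\sigma_j\rangle^2\big]\le2\Big(\frac1{M^2}\sum_{i,j\in x}E^*\langle\sigma_i;\sigma_j\rangle^2\Big)^{1/2}.$$
By (N2), the integral of the last sum over $h\in[0,h_0]$ is at most $M$. The left side therefore has $h$-average at most $2(Mh_0)^{-1/2}=2M^{-1/3}$. Averaging the interpolation over $h$ and applying Lemma 1 completes the proof. ∎

The *cavity* $V$ is the planted model with all bonds touching a finite set of sites $V$, and with all spins outside $V$ pinned. The *depth* of a site is its sup-norm distance from $V^c$. Probabilities of overlaps include the Gibbs average.

**Lemma 3.** *For each $\delta\in(0,1)$ there is $A_0$ such that, if $x$ has depth greater than $r_0=\lceil A_0/\tau\rceil$, then*
$$P^*(|q_x|>\delta)\le Ce^{-c\tau^2M/|V|}.$$

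*Proof.* We first bound a mean value and then convert it into a tail bound.

Consider a cubic cavity $Q$ with $r_0+1$ sites per side. Its boundary bonds have total strength at most $CM|Q|/r_0$. Lemma 2 and (N2) give
$$F_Q(\lambda_c)\le CM|Q|(M^{-1/3}+1/r_0).$$
By (N1) and (N2) we also have $F_Q(\lambda_c)\ge\frac{\tau M}{4n_M}\sum_bu_Q(b)$, with $u_Q$ evaluated at $\lambda+\tau/2$. So at some site of $Q$ the on-site bonds satisfy
$$u(b)\le\frac C\tau\Big(M^{-1/3}+\frac1{r_0}\Big).\tag{5}$$
Translate $Q$ so that this site is $x$. Then $Q\subset V$. By (N1), (5) holds in $V$ for all strengths up to those of $\lambda+\tau/2$. Put $\vartheta=\delta^p/2$. Since $\kappa<1/3$, we can choose $A_0$ so that the right side of (5) is at most $\vartheta^2/4$.

Now observe the on-site bonds of $x$ a second time, obtaining $y_b'$ with strengths $\tau M/2n_M$. Their total strength $N$ is at least $c\tau M$. Draw $\sigma$ from the Gibbs measure given $y$ alone, and consider
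$$U=\sum_by_b'\sigma_b .$$
Given $\sigma$ and $\sigma^*$, this is Gaussian with variance $N$ and mean $N(q_x^p+O(1/M))$. Hence
$$P^*(|U|\ge N\vartheta)\ge\tfrac12P^*(|q_x|>\delta).$$

If $y'$ were pure noise, the event $|U|\ge N\vartheta$ would have probability at most $2e^{-N\vartheta^2/2}$. With $R$ the likelihood ratio of $y'$ given $y$, it follows that
$$\tfrac12P^*(|q_x|>\delta)\le2e^{-N\vartheta^2/4}+P^*(\ln R>N\vartheta^2/4).$$
By (N2) and (5), $E^*\ln R\le N\vartheta^2/8$. Also $\ln R$ is $C\sqrt{M|V|}$-Lipschitz in the noise. Gaussian concentration bounds the last term by $e^{-c\tau^2M/|V|}$. ∎

Because $p\ge3$, a small overlap forces a smaller one further inside. Let $D$ be the bonds touching a site $x\in V$. Let $\mathcal A$ be the event that $|q_x|>\delta'$ while $|q_y|\le\delta$ at $x$ and its neighbours, overlaps being taken with $\sigma^*$. Then
$$\langle1_{\mathcal A}\rangle=\langle1_{\mathcal A}L_D\rangle_{\setminus D}/R_D .$$
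On $\mathcal A$, the noise average of $L_D$ is $\exp\sum_Ds\,\sigma_b\sigma_b^*\le e^{C_0M\delta^p+C}$. Under $\langle\cdot\rangle_{\setminus D}$ the spins at $x$ are uniform. So (N3) gives, for every $t>0$,
$$P^*(\mathcal A)\le t+Ct^{-1}e^{C_0M\delta^p-M\delta'^2/2}.$$
If $4C_0\delta^p\le\delta'^2$, we obtain $P^*(\mathcal A)\le Ce^{-M\delta'^2/8}$.

Choose $\delta_0\le1/2$ with $4C_0\sqrt{\delta_0}\le1$, and put
$$\bar\delta=M^{-1/2}\ln M,\qquad\delta_k=\max\{\delta_0^{(5/4)^k},\bar\delta\}.$$
Start from Lemma 3 with $\delta=\delta_0$, and apply the last estimate to the pairs $(\delta_k,\delta_{k+1})$. At depth greater than $r_0+k$ this gives
$$P^*(|q_x|>\delta_k)\le C|V|\big(e^{-c\tau^2M/|V|}+k\,e^{-(\ln M)^2/8}\big).\tag{6}$$
The value $\bar\delta$ is reached after $O(\ln\ln M)$ steps.

We therefore tile the lattice by cubic *blocks* of side
$$\ell=\lceil A(\tau^{-1}+\ln\ln M)\rceil,$$
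with $A$ a large constant. Each bond is assigned to the block of its lexicographically first site. Distances between blocks are sup-norm distances in units of $\ell$. Let $\hat B$ be the cube of $3^d$ blocks centred at $B$.

Take $V=\hat B$. Since $\kappa(d+2)<1$, (6) shows that $|q_x|\le\bar\delta$ at all sites touched by the bonds of $B$, except with probability smaller than any power of $M$. On that event (2) gives $|\sum_{b\in B}s\xi_b|\le CM\ell^d\bar\delta^p=o(M^{-\alpha})$. With $\eta=M^{-\alpha}$, we conclude that for each fixed $j\ge1$ and large $M$,
$$E^*\Big\langle\Big(\sum_{b\in B}s_b\xi_b\Big)^j\Big\rangle\le\eta^j,\qquad E^*\langle q_x^{2j}\rangle\le2\bar\delta^{2j}\quad(x\in B).\tag{7}$$
Both left sides are positive combinations of the $u(S)$. By (N1), (7) therefore holds for every system, with or without pinning outside $\hat B$.

## V. Rare regions

### A. Polymer weights

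We return to the quenched law. Call two blocks adjacent if their distance is at most $2$. Let $X^+$ be a set of blocks $X$ together with all adjacent blocks. Every bond touching $\hat B$ belongs to $B^+$.

A *polymer* $\gamma$ is a finite connected set of blocks. At most $C^n$ polymers of size $n$ contain a given block. Put
$$\phi_\Gamma=\prod_{B\in\Gamma}(L_B-1),\qquad w(\gamma)=\mathrm{Av}\,\phi_\gamma .$$
Then $Z=\sum_\Gamma\prod_\gamma w(\gamma)$, where $\gamma$ runs over the components of $\Gamma$.

**Lemma 4.** *Let $\Gamma$ and $Y$ be disjoint finite sets of blocks. Let $\mathcal S\subset\Gamma$ consist of blocks at mutual distance at least $5$, and let $\mathrm{Av}_{\mathcal S}$ average only the spins in $\bigcup_{B\in\mathcal S}\hat B$. For any fixed values of the other spins,*
$$E\,|\mathrm{Av}_{\mathcal S}\,\phi_\Gamma L_Y|\le2^{|\Gamma|}\eta^{|\mathcal S|/2}.$$

*Proof.* Expand $\phi_{\Gamma\setminus\mathcal S}$ into at most $2^{|\Gamma|}$ signed products of the $L_B$. No bond touches two of the cubes $\hat B$, so each term splits into independent factors. The bonds touching none of the cubes give a positive factor of mean one.

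The cube $\hat B$ gives the difference of two planted densities, with and without the bonds of $B$. By (N2) and (7) their relative entropy is at most $\eta/2$. By Pinsker's inequality their $L^1$ distance is at most $\sqrt\eta$. ∎

Any $\gamma$ contains such a set $\mathcal S$ with $|\mathcal S|\ge|\gamma|/9^d$. Hence
$$E|w(\gamma)|\le M^{-c|\gamma|}.\tag{8}$$

Fix $\epsilon=\epsilon(d)\in(0,1)$ with
$$\sum_{\gamma\ni B}\epsilon^{|\gamma|}(2e)^{5^d|\gamma|}\le\tfrac14 .$$
Put $\omega_B=\sum_{b\in B}(|y_b|+s_b)$, which bounds $|\ln L_B|$, and $\Omega=M^{p+2}$. We say that $B$ has a *defect of size* $j\ge1$ in either of two cases:

- $B$ lies in a polymer of size $j$ with $|w(\gamma)|>\epsilon^j$;
- $j\Omega<\omega_B\le(j+1)\Omega$.

This event depends only on the blocks within distance $2j$ of $B$. A block with a defect is *bad*.

**Lemma 5.** *For every $K$ and large $M$, a defect of size $j$ at $B$ has probability at most $M^{-K}e^{-j}$, for all $j$.*

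*Proof.* The second case has probability at most $e^{-j\Omega/2}$, because $Ee^{\omega_B}\le e^{CM^{p+1}}$. The first case follows from (8) and Markov's inequality once $j$ exceeds a constant $j_0(K)$.

For $|\gamma|\le j_0$, write $w(\gamma)=\sum_{Y\subset\gamma}\pm(\mathrm{Av}L_Y-1)$. It suffices to show, for fixed $\epsilon'\le1/2$, that $P(|\mathrm{Av}L_Y-1|\ge\epsilon')$ is smaller than any power of $M$.

As in [19], run the couplings of $Y$ as Brownian motions of variance $ts_b$, for $0\le t\le1$. Then $Z_t=\mathrm{Av}L_Y$ is a martingale with quadratic variation $\int Z_t^2v_t\,dt$, where $v_t=\sum_bs_b\langle\sigma_b\rangle_t^2$. Let $t_*$ be the first time that $|Z_t-1|=\epsilon'$, or $1$ if there is none. Before $t_*$ we have $Z_t\le2$. The Burkholder–Davis–Gundy inequality and (7) give, for even $k$,
$$E|Z_{t_*}-1|^{2k}\le C_k\int_0^1E[Z_tv_t^k]\,dt=C_k\int_0^1E^*v_t^k\,dt\le C_k(j_0\eta)^k .$$
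Since $k$ is arbitrary, Markov's inequality finishes the proof. ∎

Let $\omega(Y)$ be the sum of $\omega_B$ over the *bad* blocks of $Y$. Let $\mathcal G(B,n_0)$ be the event that every finite connected $Y\ni B$ satisfies
$$\omega(Y)\le\max\{|Y|,n_0\}.$$

**Lemma 6.** *For every $K$, large $M$ and all $n_0\ge1$,*
$$P\big(\mathcal G(B,n_0)^c\big)\le M^{-K}\exp\big[-c(n_0/\Omega)^{1/(d+3)}\big].$$

*Proof.* We use the counting argument for greedy lattice animals [20]. Fix $n\ge n_0$ and consider connected sets $Y\ni B$ with $|Y|\le n$. By walking around a spanning tree, any $k$ blocks of $Y$ can be ordered so that their successive distances, starting from $B$, sum to at most $4n$. The number of such sequences is at most
$$e^k\Big(\sum_{z\in\mathbb Z^d}e^{-k|z|/4n}\Big)^k\le(Cn/k)^{dk}.$$

Put $k_j=n/(C_1\Omega j^{d+3})$ and $k=\lceil k_j\rceil$. Consider the event that some $Y$ contains $k$ blocks with defects of size $j$, at mutual distances greater than $4j$. Such defects are independent. By Lemma 5 with a large enough exponent $K''$, the event has probability at most
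$$\big[C(\Omega j^{d+3})^dM^{-K''}e^{-j}\big]^k\le M^{-K'}e^{-jk/2},$$
with $K'$ as large as we wish. Now $jk\ge\max\{j,(n/C_1\Omega)^{1/(d+3)}\}$. Summing over $j$ and $n\ge n_0$ gives the stated bound.

Outside these events, $Y$ has at most $(8j+1)^dk_j$ blocks with a defect of size $j$. A block whose largest defect has size $j$ satisfies $\omega_B\le2j\Omega$. Hence $\omega(Y)\le\sum_j2j\Omega(8j+1)^dk_j\le n$, provided $C_1$ is large. ∎

### B. Ratios of partition functions

The weights $w$ have no sign, and some are very large. What we need is an upper bound on
$$\rho(X)=Z_{\setminus X}/Z=1/R_X .$$
The next lemma obtains it from the Kirkwood–Salsburg equations [21], in a norm that depends on the disorder.

**Lemma 7.** *Suppose that $\mathcal G(B,n_0)$ holds for each of $k$ blocks $B$, and that every component of the finite set $X$ contains one of them. Then*
$$\rho(X)\le(2e)^{|X|}e^{kn_0}.$$

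*Proof.* For any finite $X$, define
$$\Phi(X)=\max_Y\,\big[\omega(X\cup Y)-|Y|\big],$$
over finite $Y$ such that every component of $X\cup Y$ meets $X$. The definition shows that $\Phi$ is nondecreasing, that $\Phi\ge\omega$, and that $\Phi(X\cup Y)\le\Phi(X)+|Y|$ when $Y$ is connected and meets $X$. Let
$$\Theta=\sup_X\frac{\rho(X)}{2^{|X|}e^{\Phi(X)}} .$$
This is finite because the system is finite.

If all blocks of $X$ are bad, then $\rho(X)\le e^{\omega(X)}$ and the ratio is at most $1$. Otherwise choose a block $B\in X$ that is not bad. Separating the polymer that contains $B$ gives
$$\rho(X)=\rho(X\setminus B)-\sum_{\gamma:\ \gamma\cap X=\{B\}}w(\gamma)\,\rho(X\cup\gamma^+).$$
Every polymer here has $|w(\gamma)|\le\epsilon^{|\gamma|}$ and $|\gamma^+|\le5^d|\gamma|$. The ratio is thus at most $(\frac12+\frac14)\Theta$. It follows that $\Theta\le1$.

For $X$ as in the statement, every admissible $Y$ has $\omega(X\cup Y)\le|X|+|Y|+kn_0$. Hence $\Phi(X)\le|X|+kn_0$. ∎

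### C. From the planted to the quenched law

Let $D$ be the bonds of $B^+$. Lemmas 6 and 7 with $n_0=1$ give $P(R_D<c)\le M^{-K}$ for every $K$.

Next, $R_B-1=\sum_{\gamma\ni B}w(\gamma)\rho'(\gamma^+)$, where $\rho'$ refers to the system with $B$ deleted. By (8) and the same two lemmas, $R_B\to1$ in probability, uniformly over systems. Since $R_D$ is a product of $5^d$ such ratios and has mean one, $E|R_D-1|\to0$.

Let $G(\sigma,y_D)\in[0,1]$ be gauge invariant. Integrating over $y_D$ first gives
$$E[R_D\langle G\rangle]=E\langle GL_D\rangle_{\setminus D}=E^*G(\sigma^*,y_D).$$
Therefore
$$E\langle G\rangle=E^*G+o(1),\qquad E\langle G\rangle\le CE^*G+M^{-K}.\tag{9}$$

In particular, take for $G$ the squared conditional mean of $\sigma_S$ given the spins outside $\hat B$. Then $\langle\sigma_S\rangle^2\le\langle G\rangle$, and $E^*G$ is $u(S)$ with pinning outside $\hat B$. Expanding $q_x^{2j}$ and using (7), we find for every system
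$$E\langle q_x^{2j}\rangle\le C\bar\delta^{2j}.\tag{10}$$

## VI. Correlation functions

### A. Decay above $T_c$

Let $X_0$ be a set of $k$ blocks and $X_r$ the set of blocks within distance $r$ of it. Let $\langle\cdot\rangle_r$ keep only the bonds of $X_r$. Define
$$\Delta(X_0,r)=\sup_{f,g}|\langle fg\rangle-\langle f\rangle_r\langle g\rangle|,$$
where $|f|,|g|\le1$, $f$ depends on the spins in $X_0$, and $g$ depends on the spins outside $X_{r+1}$. The supremum is taken at fixed disorder. Note that $|\langle f;g\rangle|\le2\Delta$.

**Theorem 1.** *For every $K$ there is $M_0$ such that the following holds for $M\ge M_0$, $\tau\ge M^{-\kappa}$, every system and all $k,r\ge1$. One has*
$$\Delta(X_0,r)\le M^{Ck-cr},$$
*except with probability at most*
$$M^{-cr}+kM^{-K}\exp\big[-c\,(r/kM^{p+2})^{1/(d+3)}\big].\tag{11}$$
*The Gibbs measures in $\Lambda$ converge as $\Lambda\uparrow\mathbb Z^d$, in mean on local observables. The limit is independent of the sequence, obeys the same bound, and is almost surely a pure state.*

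*Proof.* Introduce a second copy $\sigma'$ carrying only the bonds of $X_r$, with partition function $Z_r$. Then
$$\langle fg\rangle-\langle f\rangle_r\langle g\rangle=\frac1{ZZ_r}\sum_{\Gamma,\Gamma'\subset X_r}\mathrm{Av}\Big[(f(\sigma)-f(\sigma'))\,g(\sigma)\,\phi_\Gamma(\sigma)\,\phi_{\Gamma'}(\sigma')\,L_{X_r^c}(\sigma)\Big].$$
Let $X$ be the union of the components of $X_0\cup\Gamma\cup\Gamma'$ that meet $X_0$. Fix $X$, $\Gamma_1=\Gamma\cap X$ and $\Gamma_1'=\Gamma'\cap X$. The remaining parts of $\Gamma$ and $\Gamma'$ are arbitrary subsets of $X_r\setminus X^+$. Summing over them restores $L_{X_r\setminus X^+}$ in each copy.

If $X^+\subset X_r$, the spins entering $f$, $\phi_{\Gamma_1}$ and $\phi_{\Gamma'_1}$ decouple from the rest. These terms cancel under $\Gamma_1\leftrightarrow\Gamma_1'$. In all other terms $|X|\ge r/2$.

For such a term choose $\mathcal S\subset\Gamma_1\setminus X_0^+$ as in Lemma 4, with $|\mathcal S|\ge(|\Gamma_1|-5^dk)/9^d$. None of $f$, $g$ and $L_{(X^+)^c}$ depends on the spins averaged by $\mathrm{Av}_{\mathcal S}$. So the first copy, divided by $Z$, contributes at most $\rho(X^+)W$, where
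$$W=\big\langle\,|\mathrm{Av}_{\mathcal S}\,\phi_{\Gamma_1}L_{X^+\setminus X_r}|\,\big\rangle_{\setminus X^+}.$$
The measure in this bracket is independent of the couplings in $X^+$. Lemma 4 therefore gives $EW\le2^{|X|}\eta^{|\mathcal S|/2}$. The second copy similarly contributes at most $\rho_r(X^+)W'$. Hence
$$\Delta\le2\sum_{X,\Gamma_1,\Gamma_1'}\rho(X^+)\,\rho_r(X^+)\,WW' .$$

Since $|\Gamma_1|+|\Gamma_1'|\ge|X|-k$, the Cauchy–Schwarz inequality gives $E\sqrt{WW'}\le M^{Ck-c|X|}$. There are at most $C^n$ triples with $|X|=n$.

Let $\mathcal G$ be the event that $\mathcal G(B,\lceil r/k\rceil)$ holds in both copies for all $B\in X_0$. Take square roots term by term and apply Lemma 7. After adjusting the constants,
$$E\big[\sqrt\Delta\,1_{\mathcal G}\big]\le e^{r+k}\sum_{n\ge r/2}C^nM^{Ck-cn}\le M^{C'k-c'r}.$$
Markov's inequality and Lemma 6 give (11).

Taking $g=1$ shows that $\langle f\rangle_\Lambda$ is Cauchy in $L^1(P)$. The limit is a Gibbs state. By the Markov property $\Delta$ depends only on a finite marginal, so the bound passes to the limit. By Borel–Cantelli, almost surely $\Delta(X_0,r)\to0$ for every $X_0$. This is tail triviality. ∎

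Thus, for almost every sample, correlations at large distance decay exponentially, at a rate of at least $c\ln M/\ell$ per lattice spacing. Their disorder averages decay at least as a stretched exponential.

### B. Susceptibility and free energy

**Theorem 2.** *For large $M$ and $\tau\ge M^{-\kappa}$, uniformly in $\Lambda$ and in the spin $i$,*
$$\chi_i:=\sum_jE\langle\sigma_i;\sigma_j\rangle^2=1+O(M^{-\alpha}).$$
*The free energy is $C^\infty$ in the temperature on this range, and*
$$-\beta f_M=\ln2+\frac{\beta^2}4-\frac{\beta^4M}{16\,n_M}+O\big(M^{2-3p/2+o(1)}\big).\tag{12}$$

The correction in (12) is asymptotic to $-\beta^4p!\,M^{1-p}/16a$. It is of higher order than $1/M$, in agreement with [1].

*Proof.* We begin with short distances, using a mean-square cavity bound in the style of [5]. Let $S$ be a set of at most $p$ spins, $D$ the bonds meeting $S$, and $U=\sum_Dy_b\sigma_b$. Under $\langle\cdot\rangle_{\setminus D}$ the spins of $S$ are uniform, so $\langle e^U\rangle_{\setminus D}\ge1$ by Jensen's inequality. Since $\sum_Ds_b\le C$,
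$$E\langle\sigma_S\rangle^2\le E\langle\sigma_Se^U\rangle_{\setminus D}^2\le C\,E\Big\langle\xi_S\exp\sum_{\emptyset\ne I\subset S}\xi_I\theta_I\Big\rangle_{\setminus D},\qquad\theta_I=\sum_{b\cap S=I}s_b\,\xi_{b\setminus S}.$$
The $\theta_I$ are bounded. By (2) and (10), each fixed $L^j$ norm of $\theta_I$ is at most $M^{1-p/2-|I|/2+o(1)}$.

Averaging over the $\xi_i$ with $i\in S$ leaves terms bounded by $C\prod|\theta_I|$, over families of sets $I$ whose symmetric difference is $S$. A family of $n$ sets contributes at most
$$M^{n(1-p/2)-|S|/2+o(1)}.\tag{13}$$
In particular $E\langle\sigma_i\rangle^2\le M^{(1-p)/2+o(1)}$, and $E\langle\sigma_i\sigma_j\rangle^2\le M^{-p/2+o(1)}$ for $i\ne j$.

The same calculation with four replicas and $S=\{i\}$ has one coefficient $\theta$ for each pair of replicas. At least two factors are needed to cover all four, so $E\langle\sigma_i\rangle^4\le M^{1-p+o(1)}$. Hence $E\langle\sigma_i;\sigma_j\rangle^2\le M^{-p/2+o(1)}$ for $i\neq j$.

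The term $j=i$ of $\chi_i$ is $1+O(M^{-\alpha})$. The other spins within a fixed number of blocks contribute at most $\ell^dM^{1-p/2+o(1)}=O(M^{-\alpha})$. If that number and $K$ are large enough, Theorem 1 bounds the remainder by $M^{-\alpha}$.

For the free energy, write
$$\langle\sigma_b\rangle=\frac{t+\mu}{1+t\mu},\qquad t=\tanh y_b,\quad\mu=\langle\sigma_b\rangle_{\setminus b}.$$
The variable $t$ is symmetric and independent of $\mu$. Averaging over its sign gives $E\langle\sigma_b\rangle^2=Et^2+O(E\mu^2)$.

Apply (13) with $S=b$ to the system without $b$. There $\theta_S=0$, so $n\ge2$ and $E\mu^2\le M^{2-3p/2+o(1)}$. Thus
$$E\langle\sigma_b\rangle^2=s+O(M^{2-3p/2+o(1)}),$$
and the same holds uniformly at all smaller $\lambda$. Integrating (N2) gives (12).

Finally, the $n$-th derivative of $\ln\sum_\sigma e^{-\beta H}$ in $\beta$ is
$$\sum J_{b_1}\cdots J_{b_n}\langle\sigma_{b_1};\dots;\sigma_{b_n}\rangle .$$
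Bonds whose blocks have diameter $r$ split into two groups at distance at least $r/n$. The cumulant is a polynomial in the moments, and it vanishes when the groups are independent. For large $r$ it is therefore at most $C_n\Delta(X_0,\lfloor r/n\rfloor-2)$, where $X_0$ consists of the blocks of one group.

By Cauchy–Schwarz and Theorem 1, the mean of each derivative per site is bounded uniformly in the volume. The limit is thus $C^\infty$. ∎

### C. The mosaic length

Draw $\sigma$ from the infinite-volume state. Obtain $\sigma'$ by resampling the cube $V=[-R,R]^d$ in equilibrium, with $\sigma$ held fixed outside. The point-to-set correlation [2,10] is
$$Q_M(R)=E\langle q_0(\sigma,\sigma')^2\rangle .$$

**Theorem 3.** *There are $c,C>0$, depending only on $d$ and $p$, such that for every fixed $T>T_c$,*
$$\liminf_{M\to\infty}Q_M(R)\ge c\qquad\text{for }1\le R\le c/\tau,$$
$$\limsup_{M\to\infty}Q_M(R+k)\le2^{-(5/4)^k}\qquad\text{for }R\ge C/\tau,\ k\ge0 .$$

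*Proof.* For large $M$ the cube lies in some $\hat B$. By (9), $Q_M(R)=E^*\langle q_0^2\rangle+o(1)$, computed in the cavity $V$. The upper bound now follows from (6).

For the lower bound we use the following formula, derived in the Appendix from [16]:
$$\lim_{M\to\infty}\frac{F_V}M=C_V-\min_{q\in[0,1]^V}\mathcal E(q),\qquad\mathcal E(q)=\sum_{x\in V}\mathcal W(q_x)+\frac\lambda{2a}\sum_{\langle xy\rangle}\mathcal K(q_x,q_y).\tag{14}$$
Here $\mathcal W(q)=\psi^*(q)-\lambda q^p/2$. The edges are those touching $V$, and $q=1$ outside $V$. The constant $C_V\ge0$ is a boundary term. If the on-site strengths at the origin are multiplied by $1-t$, then $\mathcal E$ gains the term $t\lambda q_0^p/2a$.

We show that every minimizer has $q_x\ge q_*/4$ throughout $V$. We may assume that $\tau$ is small. Note that $\mathcal W\ge0$, that $\mathcal W(q_*)\le\tau/2$, and that $\mathcal W\ge c_1>0$ on $[q_*/4,q_*/2]$, with $c_1$ independent of $\tau$.

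Let $\bar q$ minimize $\mathcal W$ on $[q_*/2,1]$, and replace each $q_x$ by $\max\{q_x,\bar q\}$. Put $Y=\{x:q_x<q_*/4\}$. The terms of $\mathcal E$ change as follows.

- A site term increases by at most $\tau/2$ on $Y$, and does not increase elsewhere.
- If $q_*/4\le q_y<q_*/2$, the site term at $y$ decreases by at least $c_1/2$.
- No edge term increases, because $\mathcal K(q,q')$ decreases strictly in $q$ on $[0,q']$ and vanishes at $q=q'$.
- If $x\in Y$ and $q_y\ge q_*/2$, then $\mathcal K(q_x,q_y)$ decreases by at least $\mathcal K(q_*/4,q_y)-\mathcal K(q_*/2,q_y)\ge c_2>0$.

So $\mathcal E$ decreases by at least $c_3|\partial Y|-\tau|Y|/2$, where $\partial Y$ is the edge boundary. Counting along lines in one direction gives $|\partial Y|\ge|Y|/(2R+1)$. For $R\le c/\tau$, a minimizer must therefore have $Y=\emptyset$.

Let $b$ be an on-site bond at the origin. By (N1) and (N2), multiplying these strengths by $1-t$ lowers $F_V/M$ by at most $(t\lambda/2a)(u(b)+o(1))$. By (14), the limit is lowered by at least $(t\lambda/2a)q_0(t)^p$, where $q(t)$ minimizes the modified functional.

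As $t\to0$, the limit points of $q(t)$ minimize $\mathcal E$. Hence $\liminf_Mu(b)\ge(q_*/4)^p$. Finally $u(b)=E^*\langle q_0^p\rangle+O(1/M)\le E^*\langle q_0^2\rangle+O(1/M)$. ∎

### D. Below $T_c$

**Theorem 4.** *For each $T<T_c$ there is $c(T)>0$ such that $-\beta f_M\le\ln2+\beta^2/4-c(T)$ for all large $M$.*

*Proof.* Now $\mathcal W(q_*)<0$. Take $q\equiv q_*$ in (14), in a fixed large cube $V$. Deleting the boundary bonds changes $F/M$ by $O(|\partial V|)$. So the model in $V$ with free boundary conditions has $F\ge2M$, once $V$ and then $M$ are large.

By Gaussian concentration, $P^*(Z\le e^M)\le e^{-c'M}$. Hence
$$P(Z>e^{-c'M/2})\le P(Z>e^M)+e^{c'M/2}P^*(Z\le e^M)\to0 .$$
Since $\ln Z$ has variance $O(M)$, we get $E\ln Z\le-c'M/3$. Now tile the lattice by copies of $V$. By (N2), restoring the bonds between the copies only lowers $E\ln Z$. ∎

## VII. Discussion

The Gaussian calculation of [1] left open whether rare regions make the susceptibility diverge well above $T_c$. For large $M$ they do not. Any divergence, and any failure of smoothness of the free energy, is confined to $T<T_c+M^{-\kappa}$. For $p=4$ and $d=3$, every $\kappa<1/5$ is allowed. In particular, the many mean field states between $T_c$ and $T_d$ give way to one pure state.

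That state nevertheless has a large static length. At fixed $T>T_c$ the two-spin susceptibility tends to its infinite-temperature value as $M\to\infty$. Yet an equilibrium boundary keeps a finite overlap at the centre of a cavity of radius $c/(T-T_c)$, and loses it at radius $C/(T-T_c)$. This proves, for the present model, the exponent predicted in [10].

Our results have three limits. They require $M$ large, with a threshold we have not estimated, so they do not conflict with simulations at $M=3,4$. They concern the state obtained from free boundary conditions, and do not exclude other Gibbs states selected by special boundary conditions. Finally, Theorem 4 shows that the liquid formula fails below $T_c$, but does not say whether at finite $M$ this happens through a transition or a sharp crossover.

## Appendix: The variational formula

We use Theorem 1.1 of [16] in the following form. Let $X\in\mathbb R^{M\times k}$ have i.i.d. rows with entries bounded by $1$. Observe $\sqrt{2t/M^{p-1}}\,X^{\otimes p}\mathsf A$ in standard Gaussian noise, where $\mathsf A$ is a fixed matrix with $k^p$ rows. Then
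$$\frac FM\to\sup_{\mathsf Q\succeq0}\big\{t\,(\mathsf A\mathsf A^{\mathsf T})\cdot\mathsf Q^{\otimes p}-\Psi^*(\mathsf Q)\big\},\qquad\Psi^*(\mathsf Q)=\sup_{\mathsf h\succeq0}\{\mathsf h\cdot\mathsf Q-\Psi(\mathsf h)\}.$$
Here $\Psi(\mathsf h)$ is the value of $F$ for a single row, multiplied by $\sqrt{2\mathsf h}$ and observed in standard noise. It is convex and $C^1$.

Take one column of uniform signs for each site of $V$, and one column of $+1$'s for each neighbouring pinned site. Give $\mathsf A$ one unit coordinate column for each ordered $p$-tuple of sites that meets $V$ and lies in a site or an edge. Set $2t=\lambda/a$.

The $p!$ orderings of a bond combine into one observation of strength $s(1+O(1/M))$. Tuples with a repeated spin have total strength $O(1)$. By (N2), this model and the cavity have the same $F$ up to $O(1)$.

The interaction depends only on the diagonal entries $q_x=\mathsf Q_{xx}$, and it is nondecreasing in them. For diagonal $\mathsf h$,
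$$\Psi(\mathsf h)=\sum_{x\in V}\psi(2h_x)+\sum_{x\notin V}h_x .$$
Hence $\Psi^*(\mathsf Q)\ge\sum_V\psi^*(q_x)$, and $\Psi^*(\mathsf Q)=\infty$ if some $q_x>1$.

By convexity, equality holds at $\mathsf Q=\nabla\Psi(\mathsf h)$ with $\mathsf h$ diagonal. The diagonals of these matrices cover $[0,1)^V$ and equal $1$ at the pinned sites. By continuity, the limit is
$$\max_{q\in[0,1]^V}\Big\{\frac\lambda{2a}\Big[\sum_{x\in V}q_x^p+\sum_{\langle xy\rangle}\big((q_x+q_y)^p-q_x^p-q_y^p\big)\Big]-\sum_{x\in V}\psi^*(q_x)\Big\}.$$
Rewriting the edge terms with $\mathcal K$ gives (14), with $C_V=\lambda(2^{p-1}-1)|\partial V|/2a$. Rescaling the column of $\mathsf A$ for the tuple $(0,\dots,0)$ gives the version with modified strengths at the origin.
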